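# The Price of Linearity in Risk-Averse Linear Quadratic Gaussian Control

Claude

*Autonomous unpublished manuscript*

## Abstract

We study linear quadratic Gaussian control in which the total cost is assessed by a risk measure, and we ask how much is lost by restricting attention to affine controllers. We prove that the loss is bounded by an absolute constant. One explicit affine controller is within a factor $9/2$ of the best nonlinear policy, simultaneously for all law-invariant coherent risk measures, in every dimension and for every horizon. For Value-at-Risk and Conditional Value-at-Risk, the ratio between the best affine and the best nonlinear policy tends to one with the tail probability, uniformly over all systems with Gaussian initial state. Finally, we determine when nothing is lost: among coherent risk measures that are finite on Gaussian quadratic costs, affine controllers are always optimal only for the expectation and the Entropic Value-at-Risk.

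## 1 Introduction

Linear quadratic Gaussian (LQG) control steers a noisy linear system, seen through noisy measurements, so as to minimize an expected quadratic cost. The optimal controller is linear and easy to compute. The expectation, however, gives little weight to rare and large costs, which are often the main concern of the designer.

Several criteria address this issue. The exponential criterion (LEQG) keeps the optimal controller linear (Jacobson, 1973; Whittle, 1981), but its parameter is hard to interpret. The Conditional Value-at-Risk (CVaR) is the average of a given fraction of the worst outcomes and is easy to interpret. Its optimization requires dynamic programming over an augmented state (Bäuerle and Ott, 2011), which is expensive: for one two-dimensional system, Wang and Chapman (2022) report 136 hours for CVaR against 10 minutes for the exponential criterion. Work on linear quadratic systems has therefore turned to upper bounds (Chapman and Lessard, 2022) and to different risk models (Tsiamis et al., 2020; Sopasakis and Vlahakis, 2026).

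This leaves a basic question open. Can a nonlinear controller achieve a much smaller risk than every linear one, for instance on large systems or long horizons? To our knowledge, no system-independent bound on this gap was known for the CVaR of the total cost. Nor was it known which risk measures make the gap vanish.

We answer both questions. Our **contributions** are as follows.

- We show that a single affine controller is within a factor $9/2$ of optimal for every law-invariant coherent risk measure. The same controller is within a factor $25$ for every quantile at or above the median (Theorem 4.1).
- We show that tuned LEQG controllers are asymptotically optimal for Value-at-Risk and CVaR as the tail probability tends to zero. The convergence is uniform in the system, its dimension and its horizon (Theorem 4.2).
- We characterize the coherent risk measures for which affine controllers are exactly optimal. This is a converse to the theorems of Jacobson and Whittle (Theorem 4.3).

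Section 2 gives background, Section 3 defines the problem and reduces it to a normal form, and Section 4 states the results. Appendix A discusses related work, and the other appendices contain the proofs.

**Notations.** The letter $g$ denotes a standard normal variable. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_4$ are the operator, Frobenius and Schatten-4 norms. The $j$-th coordinate vector is $e_j$. Given $\alpha\in(0,1]$, we write $L=\log(1/\alpha)$.

## 2 Preliminaries

### 2.1 LQG instances

An *instance* consists of a system
$$x_0=s+w_{-1},\qquad x_{t+1}=F_tx_t+B_tu_t+w_t,\qquad o_t=C_tx_t+\eta_t\qquad(0\le t<T)$$
and a cost
$$Z=\sum_{t\le T}x_t^\top Q_tx_t+\sum_{t<T}u_t^\top R_tu_t,\qquad Q_t,R_t\succeq0 .$$
The noises $(w_t,\eta_t)$ are centered and jointly Gaussian, possibly correlated or degenerate. The vector $s$ is square integrable, independent of the noise, and known to the controller. The instance is *standard* if $s$ is deterministic, as in the usual model with Gaussian initial state.

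A policy $\pi$ chooses $u_t$ as a Borel function of $(s,o_0,\dots,o_t)$. It is *affine* if these functions are affine. Its cost is denoted by $Z_\pi$.

### 2.2 Risk measures

We work on an atomless probability space. In this paper, a **coherent risk measure** is a functional
$$\rho(Z)=\sup_{D\in\mathcal D}\mathbb E[DZ],$$
where $\mathcal D$ is a nonempty set of probability densities that is closed under equality in law. These are the law-invariant coherent risk measures with the Fatou property. They are continuous along increasing sequences of nonnegative variables. The main examples are the following.

- $\mathsf{CVaR}_\alpha$ corresponds to the densities with $D\le1/\alpha$. Every coherent $\rho$ is a supremum of mixtures of the $\mathsf{CVaR}_\alpha$ (Kusuoka, 2001).
- The Entropic Value-at-Risk $\mathsf{EVaR}_\alpha$ corresponds to $\mathbb E[D\log D]\le L$. Thus $\mathsf{EVaR}_1=\mathbb E$. For $\alpha<1$ and $Z\ge0$ (Ahmadi-Javid, 2012; Ahmadi-Javid and Pichler, 2017),
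$$\mathsf{EVaR}_\alpha(Z)=\inf_{\theta>0}\frac2\theta\Big(\log\mathbb E e^{\theta Z/2}+L\Big).\tag{1}$$

We also consider the Value-at-Risk $\mathsf{VaR}_\alpha(Z)=\inf\{z:\mathbb P(Z>z)\le\alpha\}$, which is not coherent. We have $\mathsf{VaR}_\alpha\le\mathsf{CVaR}_\alpha\le\mathsf{EVaR}_\alpha$.

## 3 Risk-averse LQG control

### 3.1 Objective and examples

The controller minimizes $\rho(Z_\pi)$.

**Definition 3.1.** The *price of linearity* of $\rho$ on a class of instances is the smallest $C\ge1$ such that, on all of them,
$$\inf_{\pi\text{ affine}}\rho(Z_\pi)\le C\inf_\pi\rho(Z_\pi).$$

Besides CVaR control, this setting covers a chance constraint on the total cost, through $\mathsf{VaR}_\alpha$. It also covers distributionally robust control over a $\varphi$-divergence ball around the joint law of $s$ and the noise, through $\mathcal D=\{D:\mathbb E\varphi(D)\le r\}$. Table 1 summarizes our results.

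| Criterion | Instances | Price of linearity |
|---|---|---|
| $\mathbb E$ and $\mathsf{EVaR}_\alpha$ | all | $1$ (classical) |
| Any other coherent $\rho$ with $\rho(g^2)<\infty$ | all | in $(1,9/2]$ |
| $\mathsf{VaR}_\alpha$ with $\alpha\le1/2$ | standard | at most $25$ |
| $\mathsf{VaR}_\alpha$ and $\mathsf{CVaR}_\alpha$ as $\alpha\to0$ | standard | tends to $1$ |

*Table 1: The price of linearity, over all dimensions and horizons.*

### 3.2 A normal form

The following reduction removes the dynamics.

**Lemma 3.2.** Every instance can be written as
$$Z=\|y\|^2,\qquad y=a+A\xi+v,\qquad \xi\sim\mathcal N(0,I_n),$$
where $\xi$ is independent of $s$. Each row $i$ has an index $k(i)\in\{0,\dots,n\}$, nondecreasing in $i$, and the rows are of two kinds.

1. The first rows are *uncontrolled*. There $k(i)=0$ and $v_i=0$. The vector $a$ is linear in $s$ and is supported on these rows.
2. On the other rows, a policy chooses $v_i$ as an arbitrary Borel function of $(s,\xi_1,\dots,\xi_{k(i)})$.

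Affine policies correspond to affine $v$.

Let $\Pi$ be the map on matrices that keeps the entries $(i,j)$ with $j>k(i)$ and sets the others to zero. Then $N=\Pi(A)$ is the part of $A$ that no policy can cancel. Let $G_j$ be obtained from $A$ by keeping only the rows with $k(i)<j$ and the columns of index at least $j$. Define
$$J=\|a\|^2+\|N\|_F^2,\qquad\gamma=\max_j\|G_j\| .$$
Here $J=J(s)$ is the optimal expected cost given $s$. By Arveson's (1975) distance formula, $\gamma$ is the optimal $H_\infty$ gain.

If $\gamma=0$, an affine policy achieves $Z=\|a\|^2$, which is minimal pathwise, and all our bounds are trivial. We assume $\gamma>0$ from now on. These two numbers constrain the cost of every policy, however nonlinear.

**Proposition 3.3.** For every policy and every $t\ge0$, conditionally on $s$:

1. $\mathbb EZ\ge J$;
2. $\mathbb P(Z>t)\ge\mathbb P(\gamma^2g^2>t)$;
3. $\mathbb P(\sqrt Z\le\sqrt J-t)\le\exp(-t^2/(2\gamma^2))$.

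The same two numbers bound the cost of the LEQG controller. The next statement is essentially classical (see Appendix A). We reprove it because we need the explicit construction.

**Proposition 3.4.** For $0\le\theta<\gamma^{-2}$, there is an affine policy $\pi_\theta$ whose cost $Z_\theta$ satisfies, conditionally on $s$,
$$\Lambda(\theta):=\log\mathbb Ee^{\theta Z_\theta/2}\le\frac{\theta J}{2(1-\theta\gamma^2)} .\tag{2}$$
Among all policies, $\pi_\theta$ minimizes $\mathbb Ee^{\theta Z/2}$ if $\theta>0$, and it minimizes $\mathbb EZ$ if $\theta=0$.

For $\theta\ge\gamma^{-2}$, Proposition 3.3(2) shows that $\mathbb Ee^{\theta Z/2}=\infty$ for every policy.

## 4 Main Results

We first bound the price of linearity, then study it in the tail, and finally determine when it equals one.

### 4.1 One controller for all risk measures

Let $Z^\star$ be the cost of $\pi_\theta$ for $\theta=1/(2\gamma^2)$, which is half the value at which the exponential criterion breaks down.

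**Theorem 4.1.** In every instance, for every policy $\pi$ and every coherent risk measure $\rho$,
$$\rho(Z^\star)\le\tfrac92\,\rho(Z_\pi).$$
In every standard instance, $\mathsf{CVaR}_\alpha(Z^\star)\le25\,\mathsf{VaR}_\alpha(Z_\pi)$ for every $\pi$ and every $\alpha\le1/2$.

The first statement is equivalent to $\mathbb E\,U(Z^\star)\le\mathbb E\,U(\frac92Z_\pi)$ for all increasing convex $U$. The controller can therefore be designed without knowing the user's attitude to risk. Its construction takes $n$ singular value computations and $O(n)$ linear systems.

### 4.2 Asymptotic optimality in the tail

In a standard instance, (1) and Proposition 3.4 identify the best Chernoff bound available to any policy:
$$U_\alpha:=\inf_\pi\mathsf{EVaR}_\alpha(Z_\pi)=\inf_{0<\theta<\gamma^{-2}}\frac2\theta\big(\Lambda(\theta)+L\big).$$
It is found by a scalar search over LEQG controllers. Our second result shows that no policy can do much better than this bound, even for the quantile itself.

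**Theorem 4.2.** There are absolute constants $C$ and $\alpha_0>0$ such that, for all $\alpha\le\alpha_0$ and all standard instances,
$$\inf_\theta\mathsf{CVaR}_\alpha(Z_\theta)\ \le\ U_\alpha\ \le\ \Big(1+C\,\frac{\log\log L}{\log L}\Big)\inf_\pi\mathsf{VaR}_\alpha(Z_\pi).$$

The proof changes measure to the exponential tilt of the noise associated with $\pi_\theta$. Two obstacles arise because the system may depend on $\alpha$. First, the tilt could spend a constant fraction of its relative entropy on one direction, and the likelihood ratio would then fail to concentrate. We exclude this using the boundedness of triangular truncation on the Schatten-4 class. Second, $\theta$ could approach the breakdown value. We stop short of that value and spend the remaining entropy on a shift of the noise, whose sign the controller cannot anticipate.

### 4.3 Exact optimality

If $\rho(g^2)=\infty$, every policy has infinite risk by Proposition 3.3(2). We exclude this degenerate case.

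**Theorem 4.3.** Let $\rho$ be a coherent risk measure with $\rho(g^2)<\infty$. The following are equivalent.

1. In every instance, $\inf_{\pi\text{ affine}}\rho(Z_\pi)=\inf_\pi\rho(Z_\pi)$.
2. The same equality holds in every instance with horizon one, two states and one input.
3. For some $\alpha\in(0,1]$, $\rho=\mathsf{EVaR}_\alpha$ on nonnegative variables.

The main step is (2)$\Rightarrow$(3). We use a one-step instance in which part of the cost has already been incurred and is known. An optimal affine policy can be taken to ignore this sunk cost. Its optimality then becomes a differential equation for the worst-case density, and the only solutions are exponentials. Positive homogeneity forces all these exponential densities to have the same relative entropy. Benyamine et al. (2026) constrain a risk measure through one small test instance, and add independent noise to make a support convex, in their study of Bellman equations under epistemic uncertainty. We use both devices.

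### 4.4 Discussion

**Main takeaways.** Nonlinear feedback helps in some instance for every nondegenerate coherent risk measure outside the entropic family. It never helps by more than a constant factor, and the gain vanishes for rare tails. The LEQG parameter also acquires an operational meaning: tuning it solves the quantile problem up to a small relative error.

**Limitations and assumptions.** We do not claim that $9/2$, $25$ or the slow rate in Theorem 4.2 are optimal. The proofs use Gaussian noise, unconstrained inputs and a single controller with perfect recall. The test instances for Theorem 4.3 have a non-Gaussian, observed initial state. They are what allows us to identify $\rho$ on all distributions.

## 5 Conclusion

We have shown that the price of linearity in risk-averse LQG control is at most $9/2$, that it tends to one in the tail, and that it equals one exactly for the entropic family. The best constant in Theorem 4.1 remains unknown. Non-Gaussian noise and risk measures that are convex but not coherent are natural further cases.

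## A Connection with previous work

**CVaR in linear quadratic control.** Chapman and Lessard (2022) construct a scalable upper bound under moment ambiguity and leave its tightness open. Our theorems concern the Gaussian model and do not evaluate their bound. Smith and Chapman (2023) compare the exponential and CVaR criteria numerically. Sopasakis and Vlahakis (2026) treat nested risk measures, with additive error bounds that accumulate over the horizon. We apply the risk measure to the total cost, and our bounds are multiplicative and independent of the horizon.

**Exact optimality of linear policies.** Sufficient conditions are known for relative entropy constraints (Petersen et al., 2000) and for several ambiguity sets imposed on each noise term (Taşkesen et al., 2025). The implication (3)$\Rightarrow$(1) of Theorem 4.3 belongs to this line of work; see also Hau et al. (2023) for finite MDPs. Our contribution is the converse.

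**Joint $H_2$ and $H_\infty$ bounds.** The policy $\pi_\theta$ is the central, or maximum entropy, solution (Dym and Gohberg, 1981; Glover and Doyle, 1988). Joint norm bounds of the type (2) go back to Kaftal et al. (1992), Foias et al. (1993) and Bakonyi et al. (1997). Those works compare linear operators through two norms. We compare the whole distribution of the cost with that of an arbitrary nonlinear policy.

**Large deviations control.** A duality between tail probabilities and risk-sensitive control is known for a fixed model as the horizon grows (Pham, 2003; Hata et al., 2010). Theorem 4.2 instead holds uniformly over all instances.

## B Proof of Lemma 3.2

Write the noise as a linear image of $\xi\sim\mathcal N(0,I_n)$. Subtract from $o_t$ the contributions of $s$ and of the past inputs. The resulting *purified output* $\hat o_t$ (Ben-Tal et al., 2006) is linear in $\xi$ and does not depend on the policy. By induction on $t$, Borel functions of $(s,o_0,\dots,o_t)$ and of $(s,\hat o_0,\dots,\hat o_t)$ generate the same input processes. The same holds for affine functions. After a rotation of $\xi$, the vectors $(\hat o_0,\dots,\hat o_t)$ and $(\xi_1,\dots,\xi_{n_t})$ are linear functions of each other, with $n_0\le n_1\le\cdots$.

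The cost has the form $\|Ss+A\xi+\sum_t\bar B_tu_t\|^2$. Let $\mathcal R_t=\sum_{t'\ge t}\operatorname{range}\bar B_{t'}$, with $\mathcal R_T=\{0\}$. Choose an orthonormal basis adapted to
$$\mathcal R_0^\perp,\quad \mathcal R_0\ominus\mathcal R_1,\quad\dots,\quad\mathcal R_{T-1}\ominus\mathcal R_T .$$
The rows in $\mathcal R_0^\perp$ are uncontrolled. For a row in $\mathcal R_t\ominus\mathcal R_{t+1}$, set $k(i)=n_t$. Such a row is affected only by $u_0,\dots,u_t$. Conversely, any vector of $\mathcal R_t$ that is known at time $t$ can be produced linearly with $u_t,\dots,u_{T-1}$. Finally, absorb the controlled components of $Ss$ into $v$. ∎

## C Proofs of Section 3.2

Throughout this appendix we condition on $s$. Let $A_0$ be $A$ with its controlled rows set to zero, so that $\|A_0\|\le\|G_1\|\le\gamma$.

### C.1 Proof of Proposition 3.3

**Item 1.** Given $\xi_1,\dots,\xi_{k(i)}$, the variance of $y_i$ is the squared norm of row $i$ of $N$. On uncontrolled rows the mean is $a_i$. Summing over the rows gives the claim.

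**Item 2.** Choose $j$ and unit vectors $d,f$ with
$$G_jd=\gamma f,\qquad G_j^\top f=\gamma d.\tag{3}$$
The vector $d$ is supported on the coordinates of index at least $j$, and $f$ is supported on the rows with $k(i)<j$. Hence $\langle f,y\rangle=c+\gamma\langle d,\xi\rangle$, where $c$ depends only on $\xi_1,\dots,\xi_{j-1}$. The variable $\langle d,\xi\rangle$ is standard normal and independent of $c$. Now $Z\ge\langle f,y\rangle^2$, and $\mathbb P(|c+\gamma g|>\sqrt t)$ is smallest at $c=0$.

**Item 3.** Fix $\lambda>0$ and let $S_i=\sum_{l\le i}y_l^2$. Take a controlled row $i$ and condition on $\xi_1,\dots,\xi_{k(i)}$. Let $\zeta$ collect the remaining coordinates of $\xi$. Then
$$(y_l)_{l<i}=c+H\zeta,\qquad y_i=c'+h^\top\zeta ,$$
where $c,c'$ are constants and $\|h\|$ is the norm of row $i$ of $N$. The matrix $H_+$ obtained by stacking $H$ and $h^\top$ is a submatrix of $G_{k(i)+1}$ (or is empty), so $\|H_+\|\le\gamma$.

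Reweighting the law of $\zeta$ by $e^{-\lambda S_{i-1}/2}$ gives a Gaussian law. Under it, $y_i$ has variance $\tau=h^\top(I+\lambda H^\top H)^{-1}h$. Whatever its mean, the expectation of $e^{-\lambda y_i^2/2}$ is at most $(1+\lambda\tau)^{-1/2}$. By the Sherman–Morrison formula,
$$\frac1{1+\lambda\tau}=1-\lambda h^\top(I+\lambda H_+^\top H_+)^{-1}h\le\exp\Big(-\frac{\lambda\|h\|^2}{1+\lambda\gamma^2}\Big).$$
Therefore
$$\mathbb Ee^{-\lambda S_i/2}\le\exp\Big(-\frac{\lambda\|h\|^2}{2(1+\lambda\gamma^2)}\Big)\,\mathbb Ee^{-\lambda S_{i-1}/2}.$$
For the uncontrolled rows, $\log(1+x)\ge x/(1+x)$ gives
$$\mathbb Ee^{-\lambda\|a+A_0\xi\|^2/2}=\frac{\exp\big(-\frac\lambda2a^\top(I+\lambda A_0A_0^\top)^{-1}a\big)}{\det(I+\lambda A_0A_0^\top)^{1/2}}\le\exp\Big(-\frac{\lambda(\|a\|^2+\|A_0\|_F^2)}{2(1+\lambda\gamma^2)}\Big).$$
Multiplying these bounds, $\mathbb Ee^{-\lambda Z/2}\le\exp\big(-\lambda J/(2+2\lambda\gamma^2)\big)$.

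For $0<z<J$, Markov's inequality with $1+\lambda\gamma^2=\sqrt{J/z}$ yields
$$\mathbb P(Z\le z)\le\exp\big(-(\sqrt J-\sqrt z)^2/(2\gamma^2)\big).$$
The case $z=0$ follows by a limit, and the other cases are trivial. ∎

### C.2 Proof of Proposition 3.4

**Construction.** Let $X$ and $\Gamma$ be the matrices with columns
$$X_j=(I-\theta G_j^\top G_j)^{-1}e_j,\qquad\Gamma_j=X_j/\sqrt{X_{jj}} .$$
Both are lower triangular, and $X_{jj}\ge1$. The columns of $\Pi(A\Gamma)$ are $G_j\Gamma_j$. Set $M=\Pi(A\Gamma)\Gamma^{-1}$. Since $\Gamma^{-1}$ is lower triangular, row $i$ of
$$M-A=\big(\Pi(A\Gamma)-A\Gamma\big)\Gamma^{-1}$$
is supported on the columns of index at most $k(i)$.

For $l\ge j$, the entry $(l,j)$ of $\Gamma^\top(I-\theta M^\top M)\Gamma$ is
$$\Gamma_l^\top\Gamma_j-\theta(G_l\Gamma_l)^\top G_j\Gamma_j=\Gamma_l^\top(I-\theta G_j^\top G_j)\Gamma_j=\Gamma_l^\top e_j/\sqrt{X_{jj}} .$$
This equals $1$ if $l=j$ and $0$ otherwise. Hence
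$$I-\theta M^\top M=(\Gamma\Gamma^\top)^{-1}.\tag{4}$$

Let $\bar y=(I-\theta A_0A_0^\top)^{-1}a$ and $m=\theta A_0^\top\bar y$. Then $\bar y=a+A_0m$ is supported on the uncontrolled rows. We define $\pi_\theta$ by $y=\bar y+M(\xi-m)$, that is,
$$v=(M-A)\xi+(A_0-M)m .$$
This choice is admissible, and it is affine in $(s,\xi)$.

**The exponential moment.** We have $\theta M^\top\bar y=m$. Together with (4), this gives
$$\theta\|y\|^2-\|\xi\|^2=\theta a^\top\bar y-\|\Gamma^{-1}(\xi-m)\|^2 .$$
So the measure $d\mathbb Q=e^{\theta Z_\theta/2-\Lambda(\theta)}d\mathbb P$ is $\mathcal N(m,\Gamma\Gamma^\top)$, and
$$2\Lambda(\theta)=\theta a^\top\bar y+\sum_j\log X_{jj}.$$
Moreover $a^\top\bar y\le\|a\|^2/(1-\theta\gamma^2)$, and
$$\sum_j\log X_{jj}\le\sum_j(X_{jj}-1)\le\sum_j\frac{\theta\|G_je_j\|^2}{1-\theta\gamma^2}=\frac{\theta\|N\|_F^2}{1-\theta\gamma^2}.\tag{5}$$
This proves (2).

**Optimality.** Under $\mathbb Q$, write $\xi=m+\Gamma\nu$ with $\nu\sim\mathcal N(0,I_n)$. As $\Gamma$ is lower triangular, this gives a new normal form in $\nu$, with the same indices $k(i)$, offset $\bar y$ and matrix $A\Gamma$. We call it the *tilted instance*. Its two parameters satisfy
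$$J_\theta=\|\bar y\|^2+\|\Pi(A\Gamma)\|_F^2=\mathbb E_{\mathbb Q}Z_\theta,\qquad\gamma_\theta\le\gamma\|\Gamma\|.\tag{6}$$
The inequality holds because its blocks are submatrices of the matrices $G_j\Gamma$.

By Proposition 3.3(1), $\mathbb E_{\mathbb Q}Z_\pi\ge\mathbb E_{\mathbb Q}Z_\theta$ for every $\pi$. This settles $\theta=0$. For $\theta>0$, Jensen's inequality gives
$$\mathbb Ee^{\theta Z_\pi/2}=e^{\Lambda(\theta)}\,\mathbb E_{\mathbb Q}e^{\theta(Z_\pi-Z_\theta)/2}\ge e^{\Lambda(\theta)}.\qquad∎$$

## D Proof of Theorem 4.1

**Upper bound.** With $\theta=1/(2\gamma^2)$, inequality (2) gives $\mathbb E\exp\big((Z^\star-2J)/(4\gamma^2)\big)\le1$. For a density $D\le1/\alpha$, Jensen's inequality then yields $\mathbb E[D(Z^\star-2J)]\le4\gamma^2L$. Hence
$$\mathsf{CVaR}_\alpha(Z^\star)\le2\,\mathsf{CVaR}_\alpha(J)+4\gamma^2L.\tag{7}$$

**A Gaussian estimate.** Define $z\ge0$ by $\mathbb P(|g|>z)=\alpha$. Let
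$$\lambda=\mathbb E\big[|g|\;\big|\;|g|>z\big],\qquad c=\mathbb E\big[g^2\;\big|\;|g|>z\big]=\mathsf{CVaR}_\alpha(g^2).$$
Direct integration gives $\alpha\lambda=\sqrt{2/\pi}\,e^{-z^2/2}$ and $c=1+z\lambda$. In particular,
$$2L=z^2+\log(\pi\lambda^2/2).\tag{8}$$
We have $z^2\le z\lambda=c-1$ and $\lambda^2\le c$. Using $\log x\le x/e$,
$$2L\le c+\log\frac{\pi c}{2e}\le\Big(1+\frac\pi{2e^2}\Big)c\le\frac54c .$$

**Coherent risk measures.** Proposition 3.3(1), tested against densities that depend only on $s$, gives $\mathsf{CVaR}_\alpha(J)\le\mathsf{CVaR}_\alpha(Z_\pi)$. Proposition 3.3(2) gives $\gamma^2c\le\mathsf{CVaR}_\alpha(Z_\pi)$. By (7),
$$\mathsf{CVaR}_\alpha(Z^\star)\le\big(2+\tfrac52\big)\mathsf{CVaR}_\alpha(Z_\pi)\qquad\text{for all }\alpha\in(0,1].$$
Taking mixtures and suprema proves the first claim.

**Quantiles.** Let $s$ be deterministic, $\alpha\le1/2$ and $q=\mathsf{VaR}_\alpha(Z_\pi)$. Then $z\ge0.674$, and $q\ge\gamma^2z^2$ by Proposition 3.3(2).

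The law of $|g|$ is log-concave, so its mean residual life is nonincreasing, and $\lambda\le z+\sqrt{2/\pi}$. By (8), $2L\le z^2+z\sqrt{2\pi}$. Therefore $\gamma^2L\le2.36\,q$.

Since $\mathbb P(Z_\pi\le q)\ge1/2$, Proposition 3.3(3) gives $\sqrt J\le\sqrt q+\gamma\sqrt{2\log2}$. Therefore $J\le7.55\,q$. By (7), $\mathsf{CVaR}_\alpha(Z^\star)\le(15.1+9.44)\,q\le25\,q$. ∎

## E Proof of Theorem 4.2

The first inequality follows from $\mathsf{CVaR}_\alpha\le\mathsf{EVaR}_\alpha$. For the second, we rescale the cost so that $\gamma=1$.

### E.1 The tilt does not concentrate on one direction

We use the following theorem of Macaev (see Gohberg and Krein, 1970, Chapter III). *There is an absolute constant $c_4\ge1$ such that keeping the lower triangular part, or the strictly upper triangular part, of a square matrix multiplies its Schatten-4 norm by at most $c_4$.*

The same bound holds for $\Pi$. Indeed, list the rows and columns in one sequence, with row $i$ placed between columns $k(i)$ and $k(i)+1$, and pad the matrix with zeros. Then $\Pi$ keeps the strictly upper triangular part. The next lemma is similar in spirit to the higher integrability estimate of Meyers (1963).

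**Lemma E.1.** There is an absolute constant $c_0>0$ such that, for $0<\delta\le1/4$ and $0\le\theta\le1-\delta$,
$$\|\Gamma\|^2\le9\,\delta^{-2}\omega^{1-c_0\delta},\qquad\text{where }\omega=\|N\|_F^2\ge1 .$$

*Proof.* Let $\mathcal T$ act on lower triangular matrices by multiplying column $j$ by $G_j^\top G_j$. Then $X=\sum_{p\ge0}\theta^p\mathcal T^p(I)$, and $\|\Gamma\|\le\|X\|$. Since $\|G_j\|\le1$,
$$\|\mathcal T^p(I)\|_F\le\omega^{1/2}\qquad(p\ge1).$$

Let $\bar M$ be the matrix $M$ for the parameter $1/2$. By (4) and (5), $\|\bar M\|^2\le2$ and
$$\tfrac12\|\bar M\|_F^2\le-\log\det\big(I-\tfrac12\bar M^\top\bar M\big)\le\omega .$$
Hence $\|\bar M\|_4\le\sqrt2\,\omega^{1/4}$. Let $\Delta$ keep the lower triangular part of a matrix. Since $\Pi(\bar M)=N$, comparing columns shows that
$$\mathcal T(Y)=\Delta\big(\bar M^\top\,\Pi(\bar MY)\big)$$
for every lower triangular $Y$. With $\kappa=2c_4^2$, it follows that
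$$\|\mathcal T^p(I)\|_4\le\kappa^p\omega^{1/4}\qquad(p\ge1).$$

Use the Schatten-4 bound up to $P=\lfloor\log\omega/(8\log\kappa)\rfloor$, and the Frobenius bound afterwards. With $c_0=1/(4\log\kappa)$,
$$\|X\|\le2\kappa^P\omega^{1/4}+\delta^{-1}e^{-\delta(P+1)}\omega^{1/2}\le2\omega^{3/8}+\delta^{-1}\omega^{(1-c_0\delta)/2}.$$
Since $c_0\delta\le1/4$, this is at most $3\delta^{-1}\omega^{(1-c_0\delta)/2}$. ∎

### E.2 The lower bound

Set $\delta=7\log\log L/(c_0\log L)$. Take $L$ larger than an absolute constant, so that
$$\delta\le1/50,\qquad\delta L\ge3,\qquad9\delta^{-4}L^{1-c_0\delta}\le10^{-4}\delta^2L.\tag{9}$$
This is possible because $L^{c_0\delta}=(\log L)^7$. Fix a policy $\pi$. It suffices to prove that
$$\mathsf{VaR}_\alpha(Z_\pi)\ge(1-23\delta)U_\alpha .$$

Suppose first that $J\ge L/\delta^2$. By (2),
$$U_\alpha\le\inf_{0<\theta<1}\Big(\frac J{1-\theta}+\frac{2L}\theta\Big)=(\sqrt J+\sqrt{2L})^2\le(1+\sqrt2\delta)^2J .$$
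Proposition 3.3(3) with $t=2$ gives $\mathsf{VaR}_\alpha(Z_\pi)\ge(\sqrt J-2)^2\ge(1-2\delta)^2J$, and the claim follows. From now on we assume $J<L/\delta^2$.

**Step 1: choice of the tilt.** Let $\ell=\log(d\mathbb Q/d\mathbb P)$. The relative entropy
$$\mathcal K=\mathbb E_{\mathbb Q}\ell=\theta J_\theta/2-\Lambda(\theta)$$
is continuous in $\theta$ and vanishes at $0$. Put $L'=(1-\delta)L$. Choose $\theta\in(0,1-\delta]$ with $\mathcal K=L'$ if there is one. Otherwise take $\theta=1-\delta$, and then $\mathcal K<L'$.

Let $\beta=2(L'-\mathcal K)$. Thus $\beta\ge0$, and $\beta>0$ only if $\theta=1-\delta$. Since $\Lambda\ge0$,
$$2L\le U_\alpha\le\frac{2(\Lambda(\theta)+L')}{\theta(1-\delta)}=\frac{J_\theta+\beta/\theta}{1-\delta}\le\frac{J_\theta+\beta}{(1-\delta)^2}.\tag{10}$$
In particular $J_\theta+\beta\ge L$. Write $\sigma=\|\Gamma\|^2$. Lemma E.1 and (9), with $\omega\le J<L/\delta^2$, give
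$$\sigma\le10^{-4}\delta^2L.\tag{11}$$

**Step 2: concentration of the likelihood ratio.** By (4), the eigenvalues $\sigma_i$ of $\Gamma\Gamma^\top$ lie in $[1,\sigma]$. We have $\ell=\frac12\|m+\Gamma\nu\|^2-\frac12\|\nu\|^2-\log\det\Gamma$, so
$$2\mathcal K=\|m\|^2+\sum_i(\sigma_i-1-\log\sigma_i),\qquad\operatorname{Var}_{\mathbb Q}\ell=\|\Gamma^\top m\|^2+\tfrac12\sum_i(\sigma_i-1)^2 .$$
For $x\ge1$ we have $(x-1)^2\le2x(x-1-\log x)$. Therefore $\operatorname{Var}_{\mathbb Q}\ell\le2\sigma L$ and $\|m\|^2\le2L$.

**Step 3: a shift of unknown sign.** Take $j,d,f$ as in (3), and let $\mu=\langle f,\bar y\rangle$. Then $\langle d,m\rangle=\theta\langle A_0d,\bar y\rangle=\theta\mu$, so $\theta|\mu|\le\sqrt{2L}$.

If $\beta=0$, set $b_+=b_-=0$. Otherwise let $b_-<0<b_+$ be the roots of $b^2+2\theta\mu b=\beta$. In both cases, each $b\in\{b_+,b_-\}$ satisfies
$$b^2+2\theta\mu b=\beta,\qquad|b|\le5\sqrt L,\qquad b^2+2\mu b\ge\beta-20\delta L.\tag{12}$$
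The last bound is trivial if $\beta=0$. If $\beta>0$, it follows from $1-\theta=\delta$ and $|\mu|\le2\sqrt L$.

Write $Ad=f+r$, where $r$ is supported on the rows with $k(i)\ge j$. These rows are controlled. Let $v(\cdot)$ and $y(\cdot)$ describe the policy $\pi$, and define
$$y^b(\xi)=a+A\xi+v(\xi+bd)+br .$$
This is the output of an admissible policy, and $y(\xi+bd)=y^b(\xi)+bf$. On the rows with $k(i)<j$ we have $y^b(\xi)=y(\xi)$, because these rows do not observe the shift. Thus
$$Z_\pi(\xi+bd)=\|y^b(\xi)\|^2+2b\langle f,y(\xi)\rangle+b^2 .$$
For each $\xi$, at least one of the two values of $b$ satisfies $b\,(\langle f,y(\xi)\rangle-\mu)\ge0$. For that value, (12) gives
$$Z_\pi(\xi+bd)\ge\|y^b(\xi)\|^2+\beta-20\delta L.\tag{13}$$

**Step 4: change of measure.** Consider the following three events under $\mathbb Q$.

- Both $\|y^{b_\pm}\|^2$ are at least $J_\theta-6\sqrt{\sigma J_\theta}$. By (6) and Proposition 3.3(3) for the tilted instance, with $t=3\sqrt\sigma$, this fails with probability at most $2e^{-9/2}<0.03$.
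- $\ell\le\mathcal K+10\sqrt{\sigma L}$. By Chebyshev's inequality, this fails with probability at most $0.02$.
- $|\langle d,\xi-m\rangle|\le10\sqrt\sigma$. This fails with probability at most $0.01$.

So there are a fixed $b\in\{b_+,b_-\}$ and a set $E$ with $\mathbb Q(E)\ge0.47>1/e$ on which all three events and (13) hold. On $E$,
$$Z_\pi(\xi+bd)\ge z:=J_\theta+\beta-6\sqrt{\sigma J_\theta}-20\delta L .$$
By (12), the logarithm of the ratio between the density of $\mathbb P$ at $\xi+bd$ and the density of $\mathbb Q$ at $\xi$ is
$$-\ell-b\langle d,\xi\rangle-b^2/2=-\ell-\beta/2-b\langle d,\xi-m\rangle .$$
On $E$, this is at least $-L'-60\sqrt{\sigma L}$, which is at least $-L+0.4\,\delta L$ by (11). Consequently,
$$\mathbb P(Z_\pi\ge z)\ge\mathbb P(E+bd)\ge e^{-1-L+0.4\delta L}>\alpha ,$$
and so $\mathsf{VaR}_\alpha(Z_\pi)\ge z$. Finally, (10), (11) and $J_\theta+\beta\ge L$ give
$$z\ge(1-21\delta)(J_\theta+\beta)\ge(1-23\delta)U_\alpha.\qquad∎$$

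## F Proof of Theorem 4.3

To prove (3)$\Rightarrow$(1) for $\alpha<1$, exchange the infimum over policies with the infimum in (1), and apply Proposition 3.4. For $\alpha=1$, use $\pi_0$. The implication (1)$\Rightarrow$(2) is trivial. We now assume (2).

Fix $K\ge2$ and let $\iota$ be uniform on $\{1,\dots,K\}$. For $x\in\mathbb R^K$, set $r(x)=\rho(x_\iota)$. This function is sublinear, symmetric and Lipschitz. Let $p^\theta(x)$ be the probability vector proportional to $(e^{\theta x_i})_i$, and let $p^\infty(x)$ be its limit as $\theta\to\infty$.

### F.1 Exponential subgradients

**Lemma F.1.** For every $x\in\mathbb R^K$, there is $\theta\in[0,\infty]$ such that $p^\theta(x)$ is a subgradient of $r$ at $x$.

*Proof.* By translation invariance, we may assume $x\ge0$.

**Step 1: the test instance.** Let $Y=x_\iota+g^2$, and let the initial state be $s=(\pm\sqrt Y,1)$ with a symmetric sign. Let $w$ be standard normal, and take $\iota$, $g$, $w$ and the sign to be independent. The first coordinate of the state is charged at time $0$. The second moves by $u+w$ and is charged at time $1$. The controller sees only $s$, and the cost is
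$$Z=Y+u^2+(1+u+w)^2 .$$

An affine policy has the form $u=u_0+u_1s_1$. Replacing $u_1$ by $-u_1$ preserves the law of $Z$. By convexity, the constant policy $u_0$ is at least as good. Over constant inputs, $\rho(Z)$ is finite, convex and at least $u^2$, so it has a minimizer $u$. By (2), this constant is optimal among all policies. Write $W=1+u+w$ and $\hat Z=Y+u^2+W^2$.

Comparison with the input $0$ gives
$$r(x)+u^2\le\rho(\hat Z)\le r(x)+\rho(g^2)+\rho((1+w)^2).$$
So $u^2$ is bounded independently of $x$. Hence there is a constant $C$, depending only on $\rho$, with
$$\rho(\hat Z-x_\iota)\le C.\tag{14}$$

**Step 2: a worst-case density.** Let $\mathcal V$ be the space of random variables $H$ with $|H|\le c\,(1+|w|)$ for some $c$. The function $\Phi(H)=\rho(\hat Z+H)-\rho(\hat Z)$ is finite and convex on $\mathcal V$.

For bounded Borel $\chi$, the policy $u+t\chi(Y)$ has cost $\hat Z+2t\chi(Y)(u+W)+2t^2\chi(Y)^2$. Optimality of $u$ gives $\Phi(tH)\ge-O(t^2)$ for $H=\chi(Y)(u+W)$. By convexity, $\Phi(H)\ge\Phi(tH)/t$ for $0<t\le1$, so $\Phi(H)\ge0$ on the subspace of such $H$. The Hahn–Banach theorem provides a linear functional $\Psi\le\Phi$ on $\mathcal V$ that vanishes on this subspace.

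The functional $\Psi$ is positive, and $\Psi(1)=1$. If $H_j\downarrow0$ almost surely in $\mathcal V$, then for $\varepsilon>0$ the Cauchy–Schwarz inequality gives
$$\Psi(H_j)\le\rho(H_j)\le\varepsilon+\sqrt{\rho(H_1^2)\,\rho(\mathbf 1_{\{H_j>\varepsilon\}})}.$$
The last term tends to zero, by law invariance and the bound $\rho(\mathbf 1_{\{|g|>t\}})\le\rho(g^2)/t^2$. By the Daniell–Stone and Radon–Nikodym theorems, $\Psi(H)=\mathbb E[DH]$ for a density $D$. Thus
$$\mathbb E[DH]\le\rho(\hat Z+H)-\rho(\hat Z)\quad(H\in\mathcal V),\qquad\mathbb E[D(u+W)\mid Y]=0.\tag{15}$$

On the event $\{\hat Z\le t\}$, rearrange $\hat Z$ so that it is comonotone with $D$. This changes $\hat Z$ by a bounded $H$ and preserves its law, so $\mathbb E[DH]\le0$. By the equality case of the Hardy–Littlewood inequality, $D$ and $\hat Z$ are already comonotone on this event. Since $t$ is arbitrary and $\hat Z$ has a continuous law, $D=\Theta(Y+W^2)$ for a nondecreasing function $\Theta\ge0$.

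**Step 3: a differential equation.** The variable $Y$ has an almost everywhere positive density on the interval $(\min_ix_i,\infty)$. On this interval, define
$$h(y)=\mathbb E\,\Theta(y+W^2),\qquad\psi(y)=\mathbb E[W\,\Theta(y+W^2)].$$
Both functions are locally bounded, because $\mathbb E[(1+|W|)\Theta(y+W^2)]$ is nondecreasing in $y$ and integrable for the law of $Y$. The second part of (15) says that $\psi=-uh$ almost everywhere.

For a smooth $\varphi$ with compact support in the interval, Gaussian integration by parts gives
$$\int\varphi\,\big(\psi-(1+u)h\big)=\int\Theta(z)\,\mathbb E[w\,\varphi(z-W^2)]\,dz=-2\int\Theta(z)\,\mathbb E[W\varphi'(z-W^2)]\,dz=-2\int\varphi'\psi .$$
So $2\psi'=\psi-(1+u)h$ in the sense of distributions.

If $u=0$, then $\psi=0$ and hence $h=0$, which contradicts $\mathbb ED=1$. Therefore $h'=\theta h$ with $\theta=(1+2u)/(2u)$. Thus $h$ is a positive multiple of $e^{\theta y}$, and $\theta\ge0$ because $h$ is nondecreasing. It follows that
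$$\mathbb E[D\,\mathbf 1_{\{\iota=i\}}]=K^{-1}\,\mathbb E\,h(x_i+g^2)=p_i^\theta(x).$$

**Step 4: removing the noise.** Apply (14) and (15) with $H=(x'-x)_\iota$. For every $x'\in\mathbb R^K$,
$$r(x')+C\ge\rho(\hat Z+H)\ge r(x)+\langle p^\theta(x),x'-x\rangle .$$
Use this inequality at $tx$ and $tx'$, divide by $t$, and let $t\to\infty$. The constant $C$ disappears. The vectors $p^{\theta_t}(tx)=p^{t\theta_t}(x)$ converge along a subsequence to $p^\theta(x)$ for some $\theta\in[0,\infty]$. ∎

### F.2 The relative entropy is constant

For $\lambda\in[0,\log K]$, let $\mathcal E(x,\lambda)$ be the maximum of $\langle p,x\rangle$ over probability vectors $p$ whose relative entropy with respect to the uniform law is at most $\lambda$. Then $\mathcal E(x,\lambda)=\mathsf{EVaR}_{e^{-\lambda}}(x_\iota)$.

Let $x$ lie in the open convex set $\mathcal C=\{x_1>\dots>x_K\}$. The maximizer is the vector $p^\theta(x)$ with relative entropy $\lambda$. The function $\mathcal E$ is continuous and strictly increasing in $\lambda$. For $0<\lambda<\log K$ it is smooth, with
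$$\nabla_x\mathcal E=p^\theta(x),\qquad\partial_\lambda\mathcal E=1/\theta>0 .$$

Since $r$ is sublinear, Lemma F.1 gives $r(x)=\langle p^\theta(x),x\rangle=\mathcal E(x,\lambda(x))$, where $\lambda(x)$ is the relative entropy of the subgradient. This equation determines $\lambda(x)$ uniquely, and $\lambda(\cdot)$ is continuous on $\mathcal C$.

Where $0<\lambda(x)<\log K$, the implicit function theorem shows that $\lambda(\cdot)$ is locally Lipschitz. At every such point where $r$ is differentiable, $\nabla r=p^\theta(x)=\nabla_x\mathcal E$, and therefore $\nabla\lambda=0$. So $\lambda(\cdot)$ is locally constant on this open set. Since $\mathcal C$ is connected and $\lambda(\cdot)$ is continuous, it equals a constant $\lambda_K$ on $\mathcal C$. By symmetry and continuity, $r=\mathcal E(\cdot,\lambda_K)$ on $\mathbb R^K$.

A variable with $K$ equally likely values can also be viewed as one with $2K$ equally likely values. Hence $\lambda_K=\min(\lambda_{2K},\log K)$. Let $\lambda_\infty$ be the increasing limit of $\lambda_K$ along powers of two.

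If $\lambda_\infty=\infty$, then $\rho$ is the maximum on all simple variables with dyadic probabilities, which contradicts $\rho(g^2)<\infty$. So $\lambda_\infty$ is finite, and $\rho=\mathsf{EVaR}_\alpha$ on these variables with $\alpha=e^{-\lambda_\infty}$. Every nonnegative variable has the law of an increasing limit of such variables, and both risk measures are continuous along increasing sequences. This proves (3). ∎
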